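\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\FI}{\mathrm{FI}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\eps}{\varepsilon}

\title{Full and Almost Full Revelation in\\ Series-Parallel Congestion Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A principal observes random delays in a road network and sends a public signal in order to minimize the expected cost of the resulting Wardrop equilibrium. For one commodity and affine costs with stochastic offsets, Griesbach, Hoefer, Klimm, and Koglin proved that revealing the state is always optimal if and only if the network is series-parallel. We extend this theorem to costs of every degree and to arbitrary congestion games. First, for costs of degree $p$ on series-parallel networks, the worst-case ratio between full revelation and optimal signaling is exactly the price of anarchy for degree $p-1$. Second, we characterize all strategy sets, for any number of commodities, for which full revelation is optimal under affine costs. It is then optimal under all concave costs. Third, on series-parallel networks, signals that leave only $\exp(\tilde O(p^2/\eps^2))$ states possible are within a factor $1+\eps$ of optimal. This yields a polynomial-time approximation scheme for any number of states. Unless $\mathsf{P}=\mathsf{NP}$, there is no fully polynomial scheme, and if the slopes are stochastic too, no efficient algorithm has a better constant guarantee than full revelation.
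\end{abstract}

\section{Introduction}

A navigation service usually knows more about accidents, weather, and road works than its users do. What it announces changes their routes, and hence the congestion they cause for each other. A service that cares about total travel time therefore has to decide how much to tell. In the language of Bayesian persuasion, it commits to a \emph{signaling scheme}, a randomized map from states of nature to public messages. The drivers update their belief after each message and settle into a Wardrop equilibrium for the expected costs.

The simplest scheme is \emph{full information revelation}. It needs no computation and no knowledge of the prior. In general networks with affine costs it can lose a factor of $4/3$, and guaranteeing a smaller constant factor is $\mathsf{NP}$-hard \citep{BCKS16}. \citet{GHKK22} identified the networks in which it loses nothing. For a single commodity and costs $a_ex+b_e^\theta$, where only the offset depends on the state $\theta$, full revelation is always optimal exactly on series-parallel networks.

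Travel times are rarely affine; the customary model in traffic assignment has degree four. \citet{GHKK22} show by examples on two parallel edges that full revelation stops being optimal if the costs are quadratic, if the slopes depend on the state, or if there is a second commodity. They pose the efficient computation of optimal or near-optimal signals in the first two settings as an open problem. To our knowledge, the best guarantee known there for an unbounded number of states is the price of anarchy, which holds in every network. We determine how much better series-parallel networks are.

\subsection{Our Contribution}

For $p\ge0$ let
\[
\alpha_p=\Bigl(\min_{z\ge0}\,\bigl(1-z+z^{p+1}\bigr)\Bigr)^{-1}.
\]
For integer $p$ this is the price of anarchy for polynomials of degree at most $p$ with nonnegative coefficients \citep{Rou03}. The first values are $\alpha_0=1$, $\alpha_1=4/3$, $\alpha_2\approx1.63$, $\alpha_3\approx1.90$, and $\alpha_4\approx2.15$.

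Our first result (Theorem~\ref{thm:ratio}) concerns series-parallel networks with costs of degree $p$ and state-based offsets. Full revelation costs at most $\alpha_{p-1}$ times as much as an optimal scheme, and this is tight for every $p$. The previous bound was $\alpha_p$. The optimality theorem of \citet{GHKK22} is the case $p=1$, where our proof also covers all concave costs. The proof bounds the equilibrium cost of a whole network by that of one imaginary edge, using an inequality that survives both kinds of composition.

We then drop the assumptions that there is one commodity and that strategies are paths. Theorem~\ref{thm:char} shows that full revelation is always optimal for affine costs if and only if the resources split into disjoint series-parallel networks, and each commodity has to cross some of them from end to end. The same condition characterizes optimality for concave costs, and concavity cannot be relaxed (Proposition~\ref{prop:concave}).

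In Section~\ref{sec:computing} we ask how much the principal must conceal to recover the factor $\alpha_{p-1}$. On series-parallel networks, it suffices to announce a short list of candidate states. Lists of length $\exp(O(p^2\eps^{-2}\log(2p/\eps)))$ give a $(1+\eps)$-approximation, whatever the size of the network and the number of states (Theorem~\ref{thm:width}). This holds for all costs of elasticity at most $p$. For that class, the dependence on $\eps$ is optimal up to the logarithm in the exponent (Theorem~\ref{thm:lower}).

These results settle the approximability question of \citet{GHKK22} for series-parallel networks. For polynomial costs with state-based offsets there is a PTAS, but no FPTAS unless $\mathsf{P}=\mathsf{NP}$ (Theorem~\ref{thm:ptas}). If all coefficients may depend on the state, the approximation threshold is exactly $\alpha_p$, in particular $4/3$ for affine costs (Theorem~\ref{thm:slopes}).

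Finally, for $r$ commodities on parallel edges with affine costs, lists of length $r$ are exactly optimal (Theorem~\ref{thm:parallel}). This removes the assumption of a constant number of states from the polynomial-time algorithm of \citet{GHKK22}.

\subsection{Related Work}

\paragraph{General Bayesian Persuasion.}
We use the framework of \citet{KG11}. Replacing a posterior by the empirical distribution of a few samples is a technique of \citet{CCDEHT15}. They obtain additive approximations for bounded objectives that are Lipschitz continuous and stable under noise. Our offsets are unbounded and our guarantee is multiplicative, so we need a different analysis. It selects the sample size by an energy-increment argument of the kind familiar from regularity lemmas. \citet{DX17} derived hardness of public signaling from almost colorable graphs, as we do in Theorem~\ref{thm:slopes}.

\paragraph{Bayesian Persuasion in Congestion Games.}
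\citet{BCKS16} observed that full revelation approximates the optimal scheme within the price of anarchy, even if the entire cost functions depend on the state. \citet{NX20} generalized this bound and showed that $\alpha_p$ is attained by a network with two commodities and state-based offsets. \citet{GHKK24} study uncertain demand with affine costs. They obtain the same series-parallel characterization and an FPTAS for two states.

\paragraph{Network Structure and Paradoxes.}
Series-parallel networks are the two-terminal networks without Braess's paradox \citep{Mil06}. Multi-commodity networks in which series-parallel blocks are either shared or disjoint appear in work on that paradox \citep{CDH16}, on its informational variant \citep{AMMO18}, and on heterogeneous users \citep{CLN17}. Our Definition~\ref{def:block} is a condition of this type for abstract strategy sets. For such strategy sets, \citet{FGHPZ17} show that matroids are immune to Braess's paradox, and \citet{CWY26} characterize immunity to its strong form. Immunity does not make full revelation optimal, as two commodities on parallel edges show.

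\section{Model and Preliminaries}\label{sec:model}

There is a finite set $E$ of resources, which we call edges, and a finite set $R$ of commodities. Commodity $i$ has a demand $d_i>0$ and a nonempty family $\calS_i$ of nonempty subsets of $E$, its strategies. A flow distributes each demand over the strategies and induces loads $x_e$. There is a finite set $\Theta$ of states with a prior $\mu^*\in\Delta(\Theta)$. Except in Section~\ref{sec:slopes}, the cost of edge $e$ in state $\theta$ is
\[
c_e^\theta(x)=c_e(x)+b_e^\theta .
\]
The \emph{base cost} $c_e:\R_{\ge0}\to\R_{\ge0}$ is continuous and nondecreasing, and the \emph{offset} $b_e^\theta$ is nonnegative. Under a belief $\mu\in\Delta(\Theta)$ the agents face the expected costs, that is, the offsets $b(\mu)=\sum_\theta\mu_\theta b^\theta$.

A flow is a \emph{Wardrop equilibrium} for offsets $b\in\R_{\ge0}^E$ if it uses only cheapest strategies. Equivalently, it minimizes the potential
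\[
\Psi(x\mid b)=\sum_{e\in E}\int_0^{x_e}\bigl(c_e(u)+b_e\bigr)\,\mathrm du
\]
\citep{BMW56}. All equilibria have the same edge costs and the same total cost, which we denote by $C[b]$. We put $C(\mu)=C[b(\mu)]$. Limits of equilibria are equilibria, so this cost is continuous in the offsets, the demands, and the slopes of linear base costs. Deleting a strategy that contains another strategy of the same commodity does not change the cost. We therefore assume that no member of $\calS_i$ contains another.

A signaling scheme is a convex decomposition $\mu^*=\sum_\sigma\varphi_\sigma\mu_\sigma$ of the prior into posteriors \citep{KG11}. Its cost is $\sum_\sigma\varphi_\sigma C(\mu_\sigma)$, and $\OPT$ is the minimum cost. The \emph{width} of a scheme is the largest number of states in the support of one of its posteriors. Full revelation has width one and cost $\FI=\sum_\theta\mu_\theta^*C[b^\theta]$. For fixed demands and base costs, it is optimal for all states and priors if and only if $b\mapsto C[b]$ is concave.

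For real $p\ge1$ we use two classes of base costs:
\begin{align*}
\calC_p&=\{c: z\mapsto c(z^{1/p})\text{ is concave}\},\\
\calE_p&=\{c: c(\kappa x)\le\kappa^pc(x)\text{ for all }x\ge0,\ \kappa\ge1\}.
\end{align*}
The class $\calC_1$ consists of the concave costs, and $\calC_p$ contains all polynomials of degree at most $p$. Polynomials always have nonnegative coefficients. The class $\calE_p$ of costs of \emph{elasticity} at most $p$ contains $\calC_p$.

A \emph{series-parallel network} is a single directed edge from a source to a sink, or a serial or parallel composition of two such networks. Unless stated otherwise it carries one commodity, whose strategies are all source--sink paths. A \emph{bundle} is a network of parallel edges. We write $|x|$ for the value of a flow, and $\lambda_H(d,b)$ for the cost of a shortest path at equilibrium in the network $H$ with demand $d\ge0$. Thus $\lambda_H$ is the per-unit cost, and $C[b]=d\,\lambda_H(d,b)$.

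\begin{example}\label{ex:tight}
Take a bundle of $m$ edges indexed by $\mathbb Z_m$, each with base cost $x^p$, and an integer demand $0<k<m$. There are $m$ equally likely states. In state $j$, the edges $j+1,\dots,j+k$ have offset $0$ and the others have offset $1$. If the state is revealed, each of these $k$ edges carries one unit, and the per-unit cost is $1$. If nothing is revealed, every edge has load $z=k/m$ and expected offset $1-z$. The per-unit cost is then $1-z+z^p$, which comes arbitrarily close to $1/\alpha_{p-1}$. \hfill$\blacksquare$
\end{example}

The case $p=m=2$ is Example~6 of \citet{GHKK22}. Theorem~\ref{thm:ratio} will show that it is a worst case for quadratic costs.

\section{Structural Properties}\label{sec:structure}

All networks in this section are series-parallel. Let $y$ be an equilibrium with per-unit cost $\lambda$, and let $w\le y$ be a flow. Then
\begin{equation}\label{eq:subflow}
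\sum_e w_e\bigl(c_e(y_e)+b_e\bigr)=\lambda\,|w|.
\end{equation}
Indeed, at these edge costs both $w$ and $y-w$ cost at least $\lambda$ per unit, and their sum costs exactly $\lambda$ per unit.

The first lemma is a quantitative form of a standard property \citep[cf.][]{Mil06}. The second is due to \citet{EFO10} for polynomial costs.

\begin{lemma}\label{lem:exchange}
For flows $f,g$ with $|f|\ge|g|$ there is a flow $w$ with $|w|=|f|-|g|$ and $w_e\le(f_e-g_e)^+$ for all $e$.
\end{lemma}

\begin{proof}
The claim is clear for one edge. In a serial composition, concatenate the flows given by induction. In a parallel composition, apply induction to each component in which $f$ has at least the value of $g$. The resulting flows have total value at least $|f|-|g|$, so their sum can be scaled down.
\end{proof}

\begin{lemma}\label{lem:scale}
If all base costs are in $\calE_p$, then $\lambda(\kappa d,b)\le\kappa^p\lambda(d,b)$ for $\kappa\ge1$ and $d>0$.
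\end{lemma}

\begin{proof}
Let $x$ and $y$ be equilibria for the demands $d$ and $\kappa d$, and let $\kappa'>\kappa$. By Lemma~\ref{lem:exchange}, some path has $\kappa'x_e>y_e$ on all its edges. By \eqref{eq:subflow}, it costs $\lambda(d,b)$ under $x$. Hence it costs at most $(\kappa')^p\lambda(d,b)$ under $y$. Now let $\kappa'\to\kappa$.
\end{proof}

The next lemma is the key to Theorem~\ref{thm:ratio}. It compares a network with a single edge of cost $B(b)+(\kappa x)^p$. The comparison is linear in the demand $x$, which lets it pass through parallel compositions. For $p=1$ we read $\lambda^0$ as $1$.

\begin{lemma}\label{lem:surrogate}
Let $H$ have base costs in $\calC_p$. For every demand $y>0$ and all offsets $\bar b$ there are an affine function $B$ and a number $\kappa\ge0$ such that
\begin{align}
\lambda_H(y,\bar b)&\ge B(\bar b)+(\kappa y)^p,\label{eq:base}\\
\lambda_H(x,b)&\le B(b)+\kappa x\,\lambda_H(x,b)^{1-1/p}\qquad\text{for all }x\ge0,\ b\ge0.\label{eq:global}
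\end{align}
\end{lemma}

\begin{proof}
We use induction on $H$ and abbreviate $\lambda=\lambda_H(x,b)$.

\emph{Single edge.} The nondecreasing concave function $z\mapsto c_e(z^{1/p})$ has a supergradient $\kappa^p\ge0$ at $y^p$. So there is a constant $\beta$ with $c_e(x)\le\beta+(\kappa x)^p$ for all $x$, with equality at $y$. Note that $\beta\ge c_e(0)\ge0$. Put $B(b)=\beta+b_e$. Then \eqref{eq:base} holds with equality. If $(\kappa x)^p\le\lambda$, then $\lambda\le B(b)+(\kappa x)^p\le B(b)+\kappa x\lambda^{1-1/p}$. Otherwise $\lambda\le\kappa x\lambda^{1-1/p}$, and \eqref{eq:global} holds because $B(b)\ge0$.

\emph{Serial composition.} Apply induction to both components with demand $y$. Put $B=B_1+B_2$ and $\kappa^p=\kappa_1^p+\kappa_2^p$. The per-unit costs $\lambda_1,\lambda_2$ of the components add up, which gives \eqref{eq:base}. Inequality \eqref{eq:global} follows from H\"older's inequality
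\[
\kappa_1\lambda_1^{1-1/p}+\kappa_2\lambda_2^{1-1/p}\le\kappa\,(\lambda_1+\lambda_2)^{1-1/p}.
\]

\emph{Parallel composition.} Let an equilibrium for $(y,\bar b)$ send $y_i$ units through the component $H_i$, and let an equilibrium for $(x,b)$ send $x_i$ units. For each $i$ with $y_i>0$, apply induction to $H_i$ with demand $y_i$. For these $i$ we obtain
\begin{equation}\label{eq:branch}
\lambda_H(y,\bar b)\ge B_i(\bar b)+(\kappa_iy_i)^p
\qquad\text{and}\qquad
\lambda\le B_i(b)+\kappa_ix_i\lambda^{1-1/p}.
\end{equation}
The second inequality uses $\lambda=\lambda_{H_i}(x_i,b)$ if $x_i>0$, and $\lambda\le\lambda_{H_i}(0,b)\le B_i(b)$ if $x_i=0$.

If one of these components has $y_i=y$ or $\kappa_i=0$, take $(B,\kappa)=(B_i,\kappa_i)$. Otherwise define $\kappa$ by $1/\kappa=1/\kappa_1+1/\kappa_2$. The weights $\omega_i=\kappa/\kappa_i$ sum to one, and we put $B=\omega_1B_1+\omega_2B_2$. Averaging the second inequalities in \eqref{eq:branch} with these weights gives \eqref{eq:global}. Averaging the first gives \eqref{eq:base}, since $\sum_i\omega_i(\kappa_iy_i)^p\ge(\sum_i\omega_i\kappa_iy_i)^p=(\kappa y)^p$.
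\end{proof}

\section{Full Information Revelation}\label{sec:full}

We can now determine the loss of full revelation for every degree.

\begin{theorem}\label{thm:ratio}
Let $p\ge1$. On a series-parallel network with base costs in $\calC_p$,
\[
\FI\le\alpha_{p-1}\cdot\OPT .
\]
The factor is best possible, already for bundles with base costs $x^p$.
\end{theorem}

\begin{proof}
Fix a posterior $\mu$ and let $\Lambda=\sum_\theta\mu_\theta\lambda(d,b^\theta)$. We show $\Lambda\le\alpha_{p-1}\lambda(d,b(\mu))$, and may assume $\Lambda>0$. Apply Lemma~\ref{lem:surrogate} with $y=d$ and $\bar b=b(\mu)$, and average \eqref{eq:global} over the states. Since $B$ is affine and $t\mapsto t^{1-1/p}$ is concave,
\[
\Lambda\le B(\bar b)+\kappa d\,\Lambda^{1-1/p}.
\]
With $z=\kappa d/\Lambda^{1/p}$, inequality \eqref{eq:base} gives
\[
\lambda(d,\bar b)\ge\Lambda-\kappa d\,\Lambda^{1-1/p}+(\kappa d)^p=\Lambda\,(1-z+z^p)\ge\Lambda/\alpha_{p-1}.
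\]
Averaging over the posteriors of an optimal scheme proves the bound. Example~\ref{ex:tight} shows that it is tight.
\end{proof}

For $p=1$, full revelation is optimal for all concave base costs. No further base cost can be admitted.

\begin{proposition}\label{prop:concave}
If full revelation is optimal for all demands, offsets, and priors on two parallel edges with base cost $c$, then $c$ is concave.
\end{proposition}

\begin{proof}
Let $0\le u<v$ and $h=c(v)-c(u)$. Take demand $u+v$ and two equally likely states with offsets $(h,0)$ and $(0,h)$. The per-unit cost is $c(v)$ under full revelation and $c(\frac{u+v}2)+\frac h2$ under no revelation. Hence $c(\frac{u+v}2)\ge\frac12(c(u)+c(v))$, and $c$ is concave by continuity.
\end{proof}

We turn to arbitrary strategy sets and any number of commodities.

\begin{definition}\label{def:block}
The strategy sets $(\calS_i)_{i\in R}$ are \emph{block series-parallel} if there are series-parallel networks $H_1,\dots,H_k$ on disjoint subsets of $E$ and index sets $J_i$ such that, for every $i$,
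\[
\calS_i=\Bigl\{\textstyle\bigcup_{j\in J_i}P_j : P_j\text{ is a source--sink path of }H_j\Bigr\}.
\]
\end{definition}

In such a game, $H_j$ carries the fixed demand $D_j=\sum_{i:j\in J_i}d_i$, and the equilibrium problem separates over the networks $H_j$. Replace each cost $c_e^\theta(x)$ in $H_j$ by $D_jc_e^\theta(D_jx)$ and compose all $H_j$ in series. This gives a single-commodity network with demand one and the same function $C(\mu)$, and it preserves the classes $\calC_p$ and $\calE_p$. All our upper bounds for series-parallel networks therefore hold for block series-parallel games, and we may always normalize the demand to one.

\begin{theorem}\label{thm:char}
For arbitrary strategy sets $(\calS_i)_{i\in R}$, the following are equivalent.
\begin{enumerate}
\item[(a)] Full revelation is optimal for all demands, offsets, and priors whenever $c_e(x)=a_ex$ with $a_e>0$ for all $e$.
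\item[(b)] Full revelation is optimal for all demands, offsets, and priors whenever all base costs are concave.
\item[(c)] The strategy sets are block series-parallel.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:ratio} shows that (c) implies (b), and (b) clearly implies (a). The remaining implication has two steps. A strategy that meets a minimal cut twice produces a Braess-like equilibrium, so each commodity must be series-parallel by itself. Then we show that two commodities sharing an edge must abandon it at the same price, which forces their blocks to coincide. The proof is in Appendix~\ref{app:char}.

\section{Computing Near-Optimal Signaling Schemes}\label{sec:computing}

\subsection{Schemes of Bounded Width}

\begin{theorem}\label{thm:width}
For $p\ge1$ and $\eps\in(0,1]$ there is an integer $T_0=\exp(O(p^2\eps^{-2}\log(2p/\eps)))$ with the following property. Every series-parallel instance with base costs in $\calE_p$ has a scheme of cost at most $(1+\eps)\OPT$ in which all posterior probabilities are multiples of $1/T_0$. In particular, its width is at most $T_0$.
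\end{theorem}

We replace each posterior by the empirical distribution of $T$ samples from it. The sampled offsets need not concentrate for any bounded $T$, since rare states may have huge offsets. However, the expected minimum potential is bounded, so at some scale further sampling hardly increases it. At that scale, Lemma~\ref{lem:exchange} provides one fixed flow that is cheap in expectation.

\begin{proof}
Let the demand be one, and put
\[
\delta=\frac{\eps}{8p},\qquad J=\Bigl\lceil\frac8{\eps\delta}\Bigr\rceil,\qquad N=\lceil J^{2p+2}\rceil,\qquad T_0=N^{J-1}.
\]
Fix a posterior $\mu$ of an optimal scheme, and let $\bar b=b(\mu)$ and $\bar\lambda=\lambda(1,\bar b)$. Let $\mu^T$ be the empirical distribution of $T$ independent samples from $\mu$. Since $\Ex\mu^T=\mu$, the law of $\mu^T$ is a convex decomposition of $\mu$. It suffices to find a divisor $T$ of $T_0$ with
\[
\Lambda:=\Ex\,\lambda(1,b(\mu^T))\le(1+\eps)\bar\lambda .
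\]

\emph{Choice of $T$.} Let $\psi(b)$ be the minimum of $\Psi(x\mid b)$ over unit flows, and let $\psi_T=\Ex\,\psi(b(\mu^T))$. The function $\psi$ is concave, so $0\le\psi_T\le\psi(\bar b)\le\bar\lambda$. By telescoping, some $T\in\{1,N,\dots,N^{J-1}\}$ satisfies
\begin{equation}\label{eq:increment}
\psi_{NT}-\psi_T\le\bar\lambda/J .
\end{equation}

Fix one equilibrium for each offset vector. Let $b^1,\dots,b^N$ be independent copies of $b(\mu^T)$, with equilibria $X^1,\dots,X^N$. Let $Z$ be the equilibrium for the average of the $b^i$, which is distributed as $b(\mu^{NT})$. Finally, let $y$ be an equilibrium for offsets $\bar b$ and demand $1+\delta$, with per-unit cost $\lambda^+$. Lemma~\ref{lem:scale} gives $\lambda^+\le e^{\eps/8}\bar\lambda$. Lemma~\ref{lem:exchange}, applied to $y$ and $\Ex Z$, gives a deterministic flow $w$ of value $\delta$ with
\begin{equation}\label{eq:w}
w_e\le(y_e-\Ex Z_e)^+\le\Ex(y_e-Z_e)^+\le y_e .
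\end{equation}

\emph{Edge costs along $w$.} Since $X^i$ is an equilibrium, $\sum_e(c_e(X_e^i)+b_e^i)(Z_e-X_e^i)\ge0$. Therefore
\begin{equation}\label{eq:bregman}
\begin{aligned}
\Psi(Z\mid b^i)-\Psi(X^i\mid b^i)&\ge\sum_e\int_{X_e^i}^{Z_e}\bigl(c_e(u)-c_e(X_e^i)\bigr)\,\mathrm du\\
&\ge\sum_e(y_e-Z_e)^+\bigl(c_e(X_e^i)-c_e(y_e)\bigr)^+ .
\end{aligned}
\end{equation}
For the last step, note that every integral is nonnegative. If the product is positive, then $Z_e<y_e<X_e^i$, and the interval $[Z_e,y_e]$ alone contributes at least the product.

Define the truncated excess costs
\[
G_e^i=\bigl(c_e(X_e^i)-c_e(y_e)\bigr)^+\cdot\mathbf 1[X_e^i\le Jy_e].
\]
For fixed $e$ they are independent and identically distributed, with values in $[0,J^pc_e(y_e)]$. Let $g_e$ be their expectation and $\bar G_e$ their average over $i$. Bounding the variance gives $\Ex|\bar G_e-g_e|\le J^pc_e(y_e)/\sqrt N\le c_e(y_e)/J$.

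Average \eqref{eq:bregman} over $i$ and take expectations. The left side becomes $\psi_{NT}-\psi_T$. By \eqref{eq:increment} and \eqref{eq:w},
\begin{equation}\label{eq:excess}
\frac{\bar\lambda}J\ge\sum_e\Ex\bigl[(y_e-Z_e)^+\bar G_e\bigr]
\ge\sum_ew_eg_e-\sum_e\frac{y_ec_e(y_e)}J
\ge\sum_ew_eg_e-\frac{(1+\delta)\lambda^+}J .
\end{equation}

\emph{The equilibrium cost.} If $X_e^1>Jy_e$, then $w_e\le X_e^1/J$. So in all cases
\[
w_ec_e(X_e^1)\le w_ec_e(y_e)+w_eG_e^1+X_e^1c_e(X_e^1)/J .
\]
Every path costs at least $\lambda(1,b^1)$ under $X^1$. Using $\Ex b^1=\bar b$, then \eqref{eq:subflow}, and then \eqref{eq:excess}, we get
\[
\delta\Lambda\le\Ex\sum_ew_e\bigl(c_e(X_e^1)+b_e^1\bigr)
\le\delta\lambda^++\sum_ew_eg_e+\frac\Lambda J
\le\delta\lambda^++\frac{\bar\lambda+(1+\delta)\lambda^++\Lambda}J .
\]
As $1/(\delta J)\le\eps/8$ and $\delta\le1/8$, this yields
\[
\Bigl(1-\frac\eps8\Bigr)\Lambda\le\Bigl(e^{\eps/8}\Bigl(1+\frac{9\eps}{64}\Bigr)+\frac\eps8\Bigr)\bar\lambda\le\Bigl(1+\frac\eps2\Bigr)\bar\lambda .
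\]
Hence $\Lambda\le(1+\eps)\bar\lambda$.
\end{proof}

Exponential width is necessary, even if the posteriors may have arbitrary probabilities. The proof, in Appendix~\ref{app:lower}, builds a network that detects sampling noise at many scales at once.

\begin{theorem}\label{thm:lower}
For every sufficiently small $\eps>0$ there is a series-parallel instance with base costs in $\calE_1$ in which every scheme of cost at most $(1+\eps)\OPT$ has width $\exp(\Omega(\eps^{-2}))$. With polynomials of degree at most two, width $\exp(\Omega(\eps^{-1/2}))$ can be necessary.
\end{theorem}

\subsection{An Approximation Scheme}

\begin{theorem}\label{thm:ptas}
Fix an integer $p$. On series-parallel networks with polynomial base costs of degree at most $p$ and rational data, optimal signaling has a PTAS, with the number of states part of the input. For $p\ge2$, it is $\mathsf{NP}$-hard to decide whether $\OPT<\FI$, and there is no FPTAS unless $\mathsf{P}=\mathsf{NP}$.
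\end{theorem}

\begin{proof}
Let the demand be one. We first show how to estimate $C(\mu)=\lambda(1,b)$, where $b=b(\mu)$. It is zero if some path has identically zero cost. Otherwise, an equilibrium sends at least $1/|E|$ units along some path. Then $C(\mu)\ge\gamma|E|^{-p}$, where $\gamma$ is the smallest positive coefficient of the expected cost functions.

Let $\psi(d,b)$ be the minimum potential for demand $d$. Convexity of $\Psi$ and the equilibrium condition give $\psi(d',b)-\psi(d,b)\ge(d'-d)\lambda(d,b)$ for all $d,d'$. With $\delta=\eps/(8p)$ and Lemma~\ref{lem:scale},
\[
\lambda(1,b)\le\frac{\psi(1+\delta,b)-\psi(1,b)}\delta\le\lambda(1+\delta,b)\le e^{\eps/8}\lambda(1,b).
\]
Both potentials are minima of convex polynomials over flow polytopes. The ellipsoid method computes them to any additive error $\eta$ in time polynomial in the input size and $\log(1/\eta)$ \citep{GLS88}. So in polynomial time we obtain $\hat C(\mu)$ with $C(\mu)\le\hat C(\mu)\le(1+\eps)C(\mu)$.

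Compute $\hat C(\mu)$ for the at most $|\Theta|^{T_0}$ beliefs whose entries are multiples of $1/T_0$. Over these beliefs, solve the linear program
\[
\min\Bigl\{\sum_\mu\varphi_\mu\hat C(\mu):\ \sum_\mu\varphi_\mu\,\mu=\mu^*,\ \varphi\ge0\Bigr\}.
\]
By Theorem~\ref{thm:width}, the resulting scheme costs at most $(1+\eps)^2\OPT$. The hardness statements are proved in Appendix~\ref{app:fptas}.
\end{proof}

\subsection{State-Based Coefficients}\label{sec:slopes}

Now let each $c_e^\theta$ be an arbitrary polynomial of degree at most $p$. Under a belief $\mu$ the agents face the costs $\sum_\theta\mu_\theta c_e^\theta$. Full revelation is an $\alpha_p$-approximation in every network \citep[Theorem~5.4]{BCKS16}. In this model, series-parallel structure gives no improvement.

\begin{theorem}\label{thm:slopes}
Fix an integer $p\ge1$ and $\eps>0$. For costs $c_e^\theta(x)=a_e^\theta x^p+b_e^\theta$ with $a_e^\theta,b_e^\theta\ge0$, it is $\mathsf{NP}$-hard to approximate optimal signaling within $\alpha_p-\eps$, even on serial compositions of bundles.
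\end{theorem}

In the reduction, some bundles reward pooling many states, while others forbid pooling states that are adjacent in a given graph. See Appendix~\ref{app:slopes}.

\subsection{Several Commodities on Parallel Edges}

Consider a bundle of $m$ edges with base costs $a_ex$, $a_e>0$. Each of $r$ commodities has access to a subset of the edges. These games need not be block series-parallel, but the optimal width is still bounded.

\begin{theorem}\label{thm:parallel}
With $r$ commodities on $m$ parallel edges and affine costs, some optimal scheme has width at most $r$. An optimal scheme can be computed in time $(rm|\Theta|)^{O(r)}$ times a polynomial in the input size.
\end{theorem}

The proof, in Appendix~\ref{app:parallel}, splits any posterior with more than $r$ states along a direction in which the costs of all used edges change at the same rate.

\section{Discussion}

On series-parallel networks with uncertain offsets, the value of concealing information comes from the convexity of the costs. It is zero for concave costs and at most a factor $\alpha_{p-1}$ for degree $p$. Almost all of it is obtained by hiding the true state in a list of bounded length.

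Two questions remain open. For bounded elasticity, our bounds on the logarithm of the width differ by a factor of $\log(1/\eps)$. For polynomials of fixed degree at least two, we only know that this logarithm lies between $\Omega(\eps^{-1/2})$ and $\tilde O(\eps^{-2})$. We also do not resolve the question of \citet{GHKK22} about exact algorithms for series-parallel graphs with constantly many states and commodities, outside the cases covered by Theorems~\ref{thm:char} and~\ref{thm:parallel}.

\appendix

\section{Deferred Proofs from Section~\ref{sec:full}}

\subsection{Proof of Theorem~\ref{thm:char}}\label{app:char}

It remains to show that (a) implies (c). By (a), the function $C[\cdot]$ is concave for all positive slopes and demands. By continuity, it is also concave when some slopes are zero or some commodities are removed. For $Q\subseteq E$ we write $\chi_Q$ for its indicator vector and $b(Q)=\sum_{e\in Q}b_e$.

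\paragraph{Step 1: One commodity.}
Keep a single commodity, with strategy set $\calS$ and demand one. A \emph{cut} is an inclusion-minimal set of edges that meets every strategy. We use the characterization of monotone read-once functions \citep{Gur77,KLNSW93}. In our terms, it says that $\calS$ is the path set of a series-parallel network if and only if every strategy meets every cut in exactly one edge.

Suppose that this fails for a cut $K$. Among the strategies that meet $K$ at least twice, choose $S$ so that $I=S\cap K$ has the smallest size $k$. Then every strategy that avoids $K\setminus I$ meets $K$ in a single edge or in all of $I$. For $g\in I$ let
\[
m_g=\min\{|Q\setminus S|:Q\in\calS,\ Q\cap K=\{g\}\}.
\]
Such a strategy $Q$ exists because $K$ is minimal, and $m_g\ge1$ because $Q\not\subseteq S$. Choose distinct $e,f\in I$ with $m_e\le m_f\le m_g$ for all other $g\in I$. Let $t=m_e/(k-\frac32)$, so that $(k-2)t<m_e<(k-1)t$. With $M$ sufficiently large, define offsets
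\[
b_g=\begin{cases}
0&\text{if }g\in(S\setminus K)\cup\{e,f\},\\
t&\text{if }g\in I\setminus\{e,f\},\\
M&\text{if }g\in K\setminus I,\\
1&\text{otherwise.}
\end{cases}
\]
For $X\subseteq\{e,f\}$ let $u_X$ be the minimum of $b(Q)$ over the strategies with $Q\cap\{e,f\}=X$, or $\infty$ if there is none. Then $u_e=m_e$, $u_f=m_f$, and $u_{ef}=(k-2)t$. Moreover $u_\emptyset\ge M$ if $k=2$, and $u_\emptyset\ge m_f+t$ if $k\ge3$. In both cases
\begin{equation}\label{eq:triangle}
u_{ef}<\min\{u_e,u_f\}\qquad\text{and}\qquad u_\emptyset>u_e+u_f-u_{ef}.
\end{equation}

Choose the slopes $a_e=\frac32(u_f-u_{ef})$ and $a_f=\frac32(u_e-u_{ef})$, and slope zero elsewhere. Put $x_e=(u_f-u_{ef})/a_e$ and $x_f=(u_e-u_{ef})/a_f$. Send $1-x_f$, $1-x_e$, and $x_e+x_f-1$ units on strategies attaining $u_e$, $u_f$, and $u_{ef}$, respectively. These amounts all equal $1/3$, and the three strategies all cost $u_e+u_f-u_{ef}$. By \eqref{eq:triangle}, this is an equilibrium.

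Keep the slopes and add a small $z>0$ to all offsets in $K$. Then $u_e$ and $u_f$ grow by $z$, and $u_{ef}$ grows by $kz$. The same formulas still define an equilibrium, so
\[
C[b+z\chi_K]=C[b]+(2-k)z\le C[b].
\]
By concavity, $C[b+z\chi_K]\le C[b]$ for all larger $z$ as well. But $C[b+z\chi_K]\ge z$, because $K$ meets every strategy. This is a contradiction.

\paragraph{Step 2: Two commodities.}
By Step~1, the network of each commodity is a serial composition of \emph{blocks}, each a single edge or a parallel composition. Let $H$ and $H'$ be blocks of two commodities that share an edge. We show that they have the same paths, which proves (c). Keep only these two commodities, each with demand one.

For a common edge $e$ and offsets $b$, let
\[
\tau_e(b)=\min_{Q\not\ni e}b(Q)-\min_{Q\ni e}b(Q),
\]
where $Q$ ranges over the paths of $H$. This is infinite exactly when $H$ is the single edge $e$. Define $\tau'_e(b)$ in the same way for $H'$.

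\begin{claim}\label{cl:price}
If $\tau_e(b)>0$ and $\tau'_e(b)>0$, then $\tau_e(b)=\tau'_e(b)$.
\end{claim}

\begin{proof}
Suppose the two values satisfy $0<\tau<\tau'$. Give $e$ slope $2\tau/3$ and all other edges slope zero, and raise $b_e$ by $z\ge0$. Let $\pi=\frac23\tau x_e+z$. Up to constants, the two commodities pay $\min\{\pi,\tau\}$ and $\min\{\pi,\tau'\}$.

For $z\le\tau/3$ there is an equilibrium in which the second commodity is entirely on $e$, and the first sends $\frac12-\frac{3z}{2\tau}$ units over $e$. Here $\pi=\tau$, so the total cost is constant. For slightly larger $z$, only the second commodity uses $e$, and $\tau<\pi<\tau'$. The total cost is then strictly larger, which contradicts concavity.
\end{proof}

Call a path $S$ of $H$ and a path $S'$ of $H'$ \emph{linked} if they intersect and, for some offsets $b$, both are the unique cheapest paths of their blocks.

A linked pair exists. Choose intersecting paths $S,S'$ with $|S\cup S'|$ minimal. Let $b$ be $0$ on $S\cap S'$, $1$ on the rest of $S\cup S'$, and large elsewhere. Any other path $Q\subseteq S\cup S'$ of $H$ contains an edge of $S'\setminus S$. So it intersects $S'$, and minimality gives $Q\supseteq S\setminus S'$. Hence $b(Q)>b(S)$. The same argument applies to $S'$.

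If one of the blocks is a single edge $e$, Claim~\ref{cl:price} now gives $\tau_e(b)=\tau'_e(b)=\infty$, so the other block is that edge too. Assume from now on that both blocks are parallel compositions of two sides.

\begin{claim}\label{cl:wall}
Let $(S,S')$ be linked, and let $Q$ be a path of $H$ on the side that does not contain $S$. Then there is a linked pair $(S,S'')$ with $S\subseteq S''$, such that $Q$ is a path of $H'$ if $S''=S$.
\end{claim}

\begin{proof}
Fix $e\in S\cap S'$. Let $\mathcal N$ be the convex set of offsets for which $S$ is the unique cheapest path of $H$. On $\mathcal N$ we have $\tau_e>0$. By Claim~\ref{cl:price},
\[
\{b\in\mathcal N:\tau'_e(b)>0\}=\{b\in\mathcal N:\tau'_e(b)=\tau_e(b)\}.
\]
This set is nonempty, and it is both open and closed in $\mathcal N$. So $\tau'_e=\tau_e$ on all of $\mathcal N$.

Consider the offsets that are $0$ on $S$, $1$ on $Q$, and large elsewhere. The only paths of $H$ inside $S\cup Q$ are $S$ and $Q$. Hence all nearby $b\ge0$ lie in $\mathcal N$ and satisfy $\tau_e(b)=b(Q)-b(S)$. Among them, choose a positive vector at which all paths of $H'$ have distinct costs. Around it, $\tau'_e(b)=b(Q'')-b(S'')$ for fixed paths $S''\ni e$ and $Q''\not\ni e$ of $H'$. Since $\tau'_e>0$, the path $S''$ is the unique cheapest one, so $(S,S'')$ is linked. Comparing coefficients gives $\chi_{S''}-\chi_{Q''}=\chi_S-\chi_Q$. As $S$ and $Q$ are disjoint, $S\subseteq S''$. If $S''=S$, then $Q''=Q$.
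\end{proof}

Choose a linked pair that maximizes $\max\{|S|,|S'|\}$. By symmetry, let $|S|$ attain the maximum. Claim~\ref{cl:wall} then forces $S''=S$, so the two blocks have a common path.

Every common path $S$ is linked to itself, and no path of $H'$ properly contains it. By Claim~\ref{cl:wall}, all paths on the other side of $H$ are therefore common paths. Applying this twice shows that all paths of $H$ are paths of $H'$. The converse follows by symmetry. \qed

\section{Deferred Proofs from Section~\ref{sec:computing}}

\subsection{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

A \emph{detector} is a series-parallel network with a fixed demand and $J$ input edges, which some path avoids. Let $h(\xi)$ be its per-unit cost when the inputs have offsets $\xi\in\R_{\ge0}^J$ and all other offsets are zero. The function $h$ is continuous and bounded. We require, for some constant $h_0$,
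\begin{equation}\label{eq:detector}
h(\xi)\ge h_0\ \text{ for all }\xi,\qquad h(\xi)\ge h_0+1\ \text{ if }\max_j\xi_j\ge2 .
\end{equation}

Fix $\eta\in(0,1]$ and take $n$ equally likely states. Let $\xi_j^\theta$ be independent random variables, equal to $2^j$ with probability $\eta2^{-j}$ and to $0$ otherwise. For each joint outcome of these variables, take a copy of the detector with input offsets $\xi^\theta$ in state $\theta$. Multiply its costs by the probability of the outcome, and compose all copies in series. The per-unit cost of this network under a belief $\mu$ is $\Ex\,h(\sum_\theta\mu_\theta\xi^\theta)$. By the law of large numbers, the per-unit cost of revealing nothing tends to $h(\eta,\dots,\eta)$ as $n\to\infty$.

Now let $\mu$ have at most $2^{J-2}$ states in its support. The states with $\mu_\theta\ge2^{1-J}$ have total probability at least $1/2$. For each of them, let $j\in\{1,\dots,J\}$ be least with $2^j\mu_\theta\ge2$. The event $\mu_\theta\xi_j^\theta\ge2$ has probability $\eta2^{-j}\ge\eta\mu_\theta/4$. These events are independent, so one of them occurs with probability at least $1-e^{-\eta/8}\ge\eta/9$. By \eqref{eq:detector}, every scheme of width at most $2^{J-2}$ has per-unit cost at least $h_0+\eta/9$.

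\paragraph{Elasticity one.}
Let $k\ge2$ and $J=k^2$. A gadget is a bundle of two edges with costs $\max\{2,x\}+\xi_j$ and $\max\{2,x\}+1$. Suppose it carries at least $3$ units. Then it costs at least $3$, since otherwise all flow would be on the first edge. If $\xi_j\ge2$, it costs at least $4$, since otherwise all flow would be on the second edge.

A chain consists of $k$ gadgets in series with one edge of cost $k\max\{4,x\}$. The detector consists of $k$ chains in parallel and has demand $4k$. All base costs are in $\calE_1$.

Some chain carries at least $4$ units, so $h\ge h_0=7k$. Suppose $\xi_j\ge2$ for some $j$. Either the chain of that input carries at least $3$ units, or another chain carries more than $4+1/k$. In both cases $h\ge7k+1$. On the other hand, the even split shows $h(1,\dots,1)=7k$. With $\eta=1$ and $n$ large, schemes of width at most $2^{k^2-2}$ therefore lose a factor greater than $1+1/(64k)$. Take $k=\lfloor1/(64\eps)\rfloor$.

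\paragraph{Degree two.}
The detector has demand one and consists of $J$ bundles in series, with costs $x+\xi_j$ and $1+x^2$. A bundle costs $1+z^2$, where $z$ is the load of its second edge. We have $z+z^2=\xi_j$ if $\xi_j\le2$, and $z=1$ otherwise. So \eqref{eq:detector} holds with $h_0=J$, and $h(\eta,\dots,\eta)\le J(1+\eta^2)$. For $\eta=1/(18J)$ we have $h_0+\eta/9=J(1+2\eta^2)$. Schemes of width at most $2^{J-2}$ thus lose a factor $1+\Omega(J^{-2})$, which exceeds $1+\eps$ for a suitable $J=\Theta(\eps^{-1/2})$. \qed

\subsection{Hardness in Theorem~\ref{thm:ptas}}\label{app:fptas}

Let $\Gamma=(U,F)$ be a graph on $n$ vertices, and let $1\le k\le n$. It is $\mathsf{NP}$-hard to decide whether its independence number $\ind(\Gamma)$ exceeds $k$. Take $\Theta=U$, the uniform prior, and demand one. Every affine function of $\mu$ that is nonnegative on $\Delta(\Theta)$ is the expected value of a state-based offset. Compose the following bundles in series.
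\begin{itemize}
\item For each $v\in U$, two edges with costs $4x^2+4\mu_v$ and $4x^2$. The second carries $(1+\mu_v)/2$ units, so the bundle costs $(1+\mu_v)^2$.
\item For each $uv\in F$, two edges with constant costs $2\mu_u$ and $2\mu_v$.
\item One bundle with the constant costs $1-1/k$ and $2(1-\mu_v)$ for $v\in U$.
\end{itemize}
With $\hat\mu=\max_v\mu_v$ we obtain
\[
C(\mu)=n+2+q(\mu)+\min\{1-1/k,\ 2(1-\hat\mu)\},\qquad
q(\mu)=\sum_v\mu_v^2+2\sum_{uv\in F}\min\{\mu_u,\mu_v\}.
\]
In particular $\FI=n+3$.

By \citet{MS65}, $\sum_v\mu_v^2+2\sum_{uv\in F}\mu_u\mu_v\ge1/\ind(\Gamma)$ on the simplex. Hence $q(\mu)\ge1/\ind(\Gamma)$. Also $q(\mu)+2(1-\hat\mu)\ge\hat\mu^2+2(1-\hat\mu)\ge1$. If $\ind(\Gamma)\le k$, it follows that $C(\mu)\ge n+3$ for all $\mu$, and $\OPT=\FI$.

Otherwise, pool $k+1$ independent vertices into one signal and reveal the other states. That signal has probability $(k+1)/n$ and saves at least $1/k-1/(k+1)$. So $\OPT\le\FI-1/n^2$. The relative gap is $\Omega(n^{-3})$, and the cost of any scheme can be evaluated by the formula above. This rules out an FPTAS. \qed

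\subsection{Proof of Theorem~\ref{thm:slopes}}\label{app:slopes}

We use the following consequence of \citet{DKPS10}. For every integer $q\ge3$ and every $\eta>0$, it is $\mathsf{NP}$-hard to distinguish two cases for a graph $\Gamma=(U,F)$ on $n$ vertices:
\begin{itemize}
\item[(Y)] there are $q$ disjoint independent sets that cover at least $(1-\eta)n$ vertices;
\item[(N)] $\ind(\Gamma)\le2n/q^2$.
\end{itemize}
Choose integers $0<k<m$ and a rational $\eta\in(0,\frac12)$ such that $\rho=1-k/m+(k/m)^{p+1}$ satisfies $(1-2\eta)/(\rho+2\eta)>\alpha_p-\eps$. Let $q=\lceil2m/\eta^2\rceil$. The demand is $k$.

\paragraph{Reward bundles.}
Consider $m$ parallel edges indexed by $\mathbb Z_m$. Cost pattern $j$ assigns $x^p$ to the edges $j+1,\dots,j+k$ and the constant $1$ to the others. For $s\in\R_{\ge0}^m$, add up the patterns with weights $s_j$, and let $f(s)$ be the per-unit equilibrium cost. Then
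\begin{equation}\label{eq:reward}
\max_js_j\le f(s)\le\sum_js_j,\qquad\text{and}\qquad f(s)=\rho\sum_js_j\ \text{ if all $s_j$ are equal.}
\end{equation}
For the lower bound, every flow either uses an edge that is constant in pattern $j$, or puts load at least $1$ on one of the other $k$ edges. For the upper bound, some edge has load at most $1$. The last formula comes from the even split.

\paragraph{The instance.}
Let $L=\lceil\eta n/q\rceil$. The states are the pairs $(i,v)\in[L]\times U$, with the uniform prior. Write $\mu(i)=\sum_v\mu_{(i,v)}$ for the probability of row $i$. For each tuple $(i_1,\dots,i_m)\in[L]^m$, take a reward bundle with weights $s_j=\mu(i_j)/(mL^{m-1})$. These weights are linear in $\mu$, so they are realized by state-based coefficients. Over all bundles they sum to one.

Two distinct states $(i,v)$ and $(i',v')$ \emph{conflict} if $v=v'$ or $vv'\in F$. For each conflicting pair $\theta,\theta'$, take a bundle with the two constant costs $M\mu_\theta$ and $M\mu_{\theta'}$, where $M=|\Theta|/\eta$. Compose all bundles in series. The instance has polynomial size.

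\paragraph{Case (Y).}
Discard the independent sets with fewer than $L$ vertices. The others cover at least $(1-2\eta)n$ vertices. For each remaining set $W$ and each injection $\iota:[L]\to W$, use the posterior that is uniform on $\{(i,\iota(i)):i\in[L]\}$. The average of these posteriors over $\iota$ is uniform on $[L]\times W$. Under each of them the conflict bundles cost nothing, and the per-unit cost is $\rho$ by \eqref{eq:reward}. Reveal all other states, at per-unit cost at most $1$. This scheme has per-unit cost at most $\rho+2\eta$.

\paragraph{Case (N).}
Fix any belief $\mu$, and call $\theta$ \emph{heavy} if $\mu_\theta\ge\eta/|\Theta|$. If two heavy states conflict, the per-unit cost is at least $1$. Otherwise the heavy states have distinct, pairwise nonadjacent vertices. The set $A$ of their rows then has size at most $2n/q^2\le\eta L/m$ and probability at least $1-\eta$. Apply the lower bound in \eqref{eq:reward} to the tuples with exactly one entry in $A$. The per-unit cost is at least
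\[
\sum_{i\in A}\mu(i)\Bigl(1-\frac{|A|}L\Bigr)^{m-1}\ge(1-\eta)\Bigl(1-\frac\eta m\Bigr)^{m-1}\ge1-2\eta .
\]

The optimal costs in the two cases thus differ by a factor greater than $\alpha_p-\eps$. The cost of a given scheme can be estimated as in the proof of Theorem~\ref{thm:ptas}, so the hardness also applies to computing a scheme. \qed

\subsection{Proof of Theorem~\ref{thm:parallel}}\label{app:parallel}

We first recall why adding edges to a bundle does not raise the cost of any commodity \citep[cf.][]{FGHPZ17}. Let $x$ and $x'$ be equilibria before and after the addition, with per-unit costs $\lambda_i$ and $\lambda'_i$. Suppose that $I=\{i:\lambda_i<\tau<\lambda'_i\}$ is nonempty for some $\tau$. Let $F$ be the set of original edges that cost less than $\tau$ under $x$ and more than $\tau$ under $x'$. Under $x$, the commodities in $I$ use only edges of $F$. Under $x'$, the edges of $F$ are used only by commodities in $I$. So $F$ is nonempty and its total load does not increase. This contradicts $x'_e>x_e$ for all $e\in F$.

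\paragraph{Width.}
Among the optimal schemes, choose one that maximizes $\sum_\sigma\varphi_\sigma\|\mu_\sigma\|_2^2$. It exists because the convex hull of $\{(\mu,C(\mu),\|\mu\|_2^2):\mu\in\Delta(\Theta)\}$ is compact. Suppose one of its posteriors $\mu$ has a support $U$ with $|U|>r$.

Fix an equilibrium for $\mu$. Form the bipartite graph on the commodities and the used edges, in which each commodity is joined to the edges it uses. It has at most $r$ components. Consider the following equations in $v\in\R^U$ and $\delta\in\R$, where $\ell_e=(\delta-\sum_\theta v_\theta b_e^\theta)/a_e$:
\[
\sum_{\theta\in U}v_\theta=0,\qquad\sum_{e\in K}\ell_e=0\quad\text{for every component }K.
\]
There are at most $r+1$ equations and at least $r+2$ unknowns. So there is a nonzero solution, and it has $v\ne0$.

The load changes $\ell_e$ sum to zero in each component. They can therefore be realized, with all demands fixed, by changing the positive flows along a spanning forest. For small $|t|$, apply $t$ times these changes and move the belief to $\mu+tv$. The cost of every used edge changes by $t\delta$. The new flow is thus an equilibrium of the game restricted to the used edges. Restoring the other edges does not raise the cost, so
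\[
C(\mu+tv)\le C(\mu)+t\delta\sum_id_i .
\]
Splitting $\mu$ evenly into $\mu+tv$ and $\mu-tv$ keeps the scheme optimal and increases $\sum_\sigma\varphi_\sigma\|\mu_\sigma\|_2^2$. This is a contradiction.

\paragraph{Algorithm.}
The \emph{support vector} of an equilibrium lists the cheapest edges of each commodity. Given a list of support vectors, the linear program of \citet[Theorem~3]{GHKK22} computes a scheme at least as good as every scheme whose equilibria have support vectors in the list. Its size is polynomial in $|\Theta|$, $m$, $r$, and the length of the list. It remains to list the support vectors of all beliefs on at most $r$ states.

Fix a set $U$ of at most $r$ states. In an equilibrium with per-unit costs $\lambda_1,\dots,\lambda_r$, the cost of edge $e$ is the maximum of $b_e(\mu)$ and the values $\lambda_i$ of the commodities with access to $e$. Hence the support vector is determined by the signs of the linear forms $\lambda_i-b_e(\mu)$ and $\lambda_i-\lambda_j$ in the variables $(\mu,\lambda)\in\R^U\times\R^r$. These are at most $rm+r^2$ forms in at most $2r$ variables. They have $(rm)^{O(r)}$ sign patterns, which can be enumerated by adding one form at a time and testing feasibility by linear programming. Doing this for all $U$ gives the required list. \qed

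\end{document}
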